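\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\def\pa{\partial}
\def\db{\bar{\partial}}
\def\ddb{\partial\bar{\partial}}
\def\eps{\varepsilon}
\def\w{\wedge}
\def\cH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\Dom{\operatorname{Dom}}
\def\Ran{\operatorname{Ran}}
\def\supp{\operatorname{supp}}

\begin{document}

\title{Hodge Theory and the $\partial\bar\partial$-Neumann Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Neumann problem for the fourth-order Bott--Chern and Aeppli Laplacians on compact complex $n$-manifolds with boundary. For $0<p,q<n$, and with no assumption on the Levi form, either problem is subelliptic of order $\eps$ in bidegree $(p,q)$ if and only if the $\db$-Neumann problem is subelliptic of order $\eps$ in the two degrees $p$ and $q$. In that case we obtain Hodge decompositions smooth up to the boundary, harmonic representatives and duality for both cohomologies, and a gain of $1+\eps$ derivatives for the canonical solution of the $\ddb$-equation. We also show that on every smooth bounded pseudoconvex domain in $\mathbb{C}^n$ the $\ddb$-equation is solvable with a gain of one derivative and the Bott--Chern Laplacian has closed range.
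\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The splitting $d=\pa+\db$ on a complex manifold gives, besides the Dolbeault groups, the Bott--Chern and Aeppli cohomologies
\[
H^{p,q}_{BC}=\frac{\ker\pa\cap\ker\db}{\operatorname{im}\ddb},\qquad
H^{p,q}_{A}=\frac{\ker\ddb}{\operatorname{im}\pa+\operatorname{im}\db}.
\]
They carry the classes of K\"ahler, balanced, Gauduchon and pluriclosed metrics. Since $\ddb$ has order two, the elliptic operators attached to them by a Hermitian metric have order four:
\begin{align*}
\Box_{BC}&=\ddb(\ddb)^*+(\pa^*\pa+\db^*\db)^2,\\
\Box_{A}&=(\ddb)^*\ddb+(\pa\pa^*+\db\db^*)^2.
\end{align*}
On closed manifolds, the Hodge theory of such operators goes back to Kodaira and Spencer \cite{KS}; see \cite{V,Sc}. This paper treats a compact manifold $\overline M$ with smooth boundary.

For the de Rham and Dolbeault complexes the boundary theory is classical. The Neumann problem for $d$ is elliptic on every boundary \cite{Sz}. The one for $\db$ is not, and Kohn \cite{K1} solved it on strongly pseudoconvex manifolds. The regularity theory \cite{KN} rests on a \emph{subelliptic estimate of order $\eps$ in degree $q$},
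\begin{equation}\label{dbar}
\|u\|_\eps\lesssim\|\db u\|+\|\db^*u\|+\|u\|,
\end{equation}
for $(0,q)$-forms $u\in\Dom\db\cap\Dom\db^*$. This holds with $\eps=\frac12$ exactly under condition $Z(q)$: at each boundary point the Levi form has at least $n-q$ positive or at least $q+1$ negative eigenvalues \cite{H1,H2,FK}. On a smooth bounded pseudoconvex domain in $\mathbb{C}^n$, it holds for some $\eps>0$ exactly when the boundary has finite $q$-type in the sense of Catlin \cite{C1,C2}.

Much less is known for $\ddb$. On open manifolds the two cohomologies have been studied by sheaf-theoretic and algebraic methods \cite{Bi,AC,W}, which give no harmonic representatives. The $L^2$ theory of Piovani--Tomassini \cite{PT} and Holt--Piovani \cite{HP} concerns mainly complete metrics. On a general Hermitian manifold, \cite{HP} gives the weak decomposition, with closures of ranges. Ligocka \cite{L} studied the orthogonal projection onto pluriharmonic functions. The closest work is that of Samb, Sambou, Bodian and Sambou \cite{SSBS}, who consider the $\ddb$-Neumann problem in $L^2$ on star-shaped strictly pseudoconvex domains. They point out that their method does not give the canonical solution from the Bott--Chern Laplacian. To our knowledge, no subelliptic estimate or boundary regularity theorem has been available for $\Box_{BC}$ or $\Box_A$, even when the boundary is strongly pseudoconvex. Which boundaries, then, admit an analogue of Kohn's theory for these two operators?

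The answer is that the conditions are those of the $\db$-Neumann problem, in two degrees only. Write $u^0$ for the extension of $u$ by zero and $D^t$ for a formal adjoint. When each operator is weighted by its order, the analogues of \eqref{dbar} for $(p,q)$-forms are
\begin{align}
\|u\|_\eps&\lesssim\|du\|+\|(\ddb)^tu^0\|_{H^{-1}}+\|u\|,\label{estBC}\\
\|u\|_\eps&\lesssim\|\ddb u\|_{-1}+\|\pa^*u\|+\|\db^*u\|+\|u\|.\label{estA}
\end{align}
Our main result, Theorem \ref{main}, says that for $0<p,q<n$ \emph{each of \eqref{estBC} and \eqref{estA} is equivalent to \eqref{dbar} in degrees $p$ and $q$, with the same $\eps$}. In particular, they hold with $\eps=\frac12$ if and only if the boundary satisfies $Z(p)$ and $Z(q)$. Table 1 lists the Hodge theory that follows. The subscript $N$ refers to the Neumann conditions of Section 3.

\begin{table}[t]
\caption{Hodge theory when \eqref{dbar} holds in degrees $p$ and $q$. All forms are smooth on $\overline M$, and the spaces $\cH$ are finite-dimensional.}
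\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
\hline
Laplacian & $\Box_{BC}$\\ \hline
Harmonic fields & $\cH^{p,q}_{BC}=\ker d\cap\ker(\ddb)^*$\\ \hline
Decomposition & $\Omega^{p,q}=\cH^{p,q}_{BC}\oplus\ddb\,\Omega^{p-1,q-1}\oplus(\pa^t\oplus\db^t)(\Omega^{p+1,q}\oplus\Omega^{p,q+1})_N$\\ \hline
Cohomology & $\cH^{p,q}_{BC}\cong H^{p,q}_{BC}(\overline M)\cong H_A^{n-p,n-q}(M,\pa M)^*$\\ \hline
\end{tabular}

\vspace{8pt}

\begin{tabular}{c|c}
\hline
Laplacian & $\Box_{A}$\\ \hline
Harmonic fields & $\cH^{p,q}_{A}=\ker\ddb\cap\ker\pa^*\cap\ker\db^*$\\ \hline
Decomposition & $\Omega^{p,q}=\cH^{p,q}_{A}\oplus(\pa\Omega^{p-1,q}+\db\Omega^{p,q-1})\oplus(\ddb)^t\Omega^{p+1,q+1}_N$\\ \hline
Cohomology & $\cH^{p,q}_{A}\cong H^{p,q}_{A}(\overline M)\cong H_{BC}^{n-p,n-q}(M,\pa M)^*$\\ \hline
\end{tabular}
\end{table}

We read the boundary conditions off Green's formula, as Tseng and Wang \cite{TW} did for fourth-order symplectic Laplacians. Their boundary value problems are elliptic, whereas ours in general are not. The main step of our proof shows that a subelliptic estimate is equivalent to a \emph{regular decomposition}: every form is exact modulo a more regular form, with a more regular potential. Such decompositions are familiar from Maxwell's equations \cite{BS}. They involve neither a metric nor a boundary condition, so they can be moved from one complex to another. We move them with a regularized Poincar\'e operator, of the kind studied in \cite{CM}, built in holomorphic charts so that it has only two bidegree components.

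Section 2 contains the homotopy formula and a tangential calculus, and Section 3 the boundary conditions. The estimates and the Hodge decompositions are proved in Section 4. Section 5 applies them to cohomology. Section 6 treats the equation $\ddb v=f$, including on pseudoconvex domains with no subelliptic estimate. Section 7 comments on the hypotheses.

\section{Preliminaries}

Throughout, $M$ is a relatively compact domain with smooth boundary in a Hermitian manifold $X$ of complex dimension $n$, and $0<\eps\le1$. We write $\Omega^{p,q}$ for the $(p,q)$-forms smooth on $\overline M$. The Sobolev spaces of $X$ are denoted by $H^s$. For $s\in\mathbb R$, $W_s$ is the space of restrictions of $H^s$ to $M$, with norm $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$.

\subsection{Three elliptic complexes}
We treat together three complexes
\begin{equation}\label{cx}
E^{--}\xrightarrow{\ R\ }E^-\xrightarrow{\ S\ }\textstyle\bigwedge^{p,q}\xrightarrow{\ T\ }E^+,
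\end{equation}
given as follows.
\begin{itemize}
\item Dolbeault: $R=S=T=\db$.
\item Bott--Chern: $R(a,b)=\pa a+\db b$, $\ S=\ddb$, $\ T=d$.
\item Aeppli: $R(x,y,z)=(\pa x+\db y,\ \pa y+\db z)$, $\ S(a,b)=\pa a+\db b$, $\ T=\ddb$.
\end{itemize}
The orders of $S$ and $T$ are denoted by $m_S$ and $m_T$. At most one of them equals two. We abbreviate $(a,b)\mapsto\pa a+\db b$ to $\pa\oplus\db$. The next lemma is well known \cite{V}.

\begin{lemma}\label{symbol}
The symbol sequence of \eqref{cx} is exact at $E^-$ and at $\bigwedge^{p,q}$. Thus each of the pairs $(T,S^t)$ and $(S,R^t)$ has jointly injective symbols.
\end{lemma}
\begin{proof}
Let $\theta$ be the $(1,0)$-part of a nonzero real covector. Write any form as $a=a_0+\theta\w a_1+\bar\theta\w a_2+\theta\w\bar\theta\w a_3$, with the $a_i$ free of $\theta$ and $\bar\theta$. Then $\bar\theta\w a=0$ means $a_0=a_1=0$, $\ \theta\w a=0$ means $a_0=a_2=0$, and $\theta\w\bar\theta\w a=0$ means $a_0=0$. This settles every case except $E^-$ in the Aeppli complex. There $\theta\w a+\bar\theta\w b=0$ means $a_0=b_0=0$ and $a_2=b_1$. We take $x=a_1+\bar\theta\w a_3$, $y=a_2$ and $z=b_2-\theta\w b_3$.
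\end{proof}

\subsection{A homotopy formula}
Cover $\overline M$ by finitely many open sets $O_i'$, each relatively compact in a holomorphic chart $O_i$. Let $\varphi_i\in C_c^\infty(O_i')$ be a partition of unity near $\overline M$. If the $O_i'$ are small, there are $\vartheta_i\in C_c^\infty(\mathbb C^n)$ of integral one such that
\begin{equation}\label{cone}
x+ty\in M\cap O_i\quad\text{for } x\in\overline{M\cap O_i'},\ y\in\supp\vartheta_i,\ 0<t\le1.
\end{equation}

\begin{lemma}\label{homotopy}
There are operators $h$ and $K$, bounded from $W_s$ to $W_{s+1}$ for all real $s$, such that $dh+hd=1-K$ and $h=h'+h''$, where $h'$ has bidegree $(-1,0)$ and $h''$ has bidegree $(0,-1)$. Consequently $K$ commutes with $d$, it has only three components $K^{0,0}$, $K^{-1,1}$, $K^{1,-1}$, and
\begin{gather}
1=\pa h'+\db h''+h'\pa+h''\db+K^{0,0},\label{h1}\\
\db h'=-h'\db-K^{-1,1},\qquad \pa h''=-h''\pa-K^{1,-1}.\label{h2}
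\end{gather}
\end{lemma}
\begin{proof}
On $M\cap O_i'$ put
\[
h_iu(x)=-\int\!\!\int_0^1\vartheta_i(y)\,\iota_yu(x+ty)\,dt\,dy,\qquad
\Theta_iu(x)=\int\vartheta_i(y)\,u(x+y)\,dy.
\]
Cartan's formula gives $dh_i+h_id=1-\Theta_i$. The entries of $h_i$ are Fourier multipliers $\int_0^1g(t\xi)\,dt$ with $g$ a Schwartz function, and these are $O((1+|\xi|)^{-1})$. So $h_i$ gains one derivative, and $\Theta_i$ is smoothing. By \eqref{cone}, both depend only on $u|_M$. Set
\[
h=\sum\varphi_ih_i,\qquad K=\sum(\varphi_i\Theta_i-d\varphi_i\w h_i).
\]
Translations preserve bidegree, and $\iota_y$ has components of bidegrees $(-1,0)$ and $(0,-1)$. The remaining statements follow by comparing types.
\end{proof}

For later use, note that $h'=\sum_{i,j}\varphi_i\,\iota_{\pa/\pa z_j}G_{ij}$. Here the $G_{ij}$ are scalar convolutions, acting on coefficients, which gain one derivative on $M\cap O_i'$.

\begin{lemma}\label{friedrichs}
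Let $D$ be $S$ or $T$, of order $m$. If $v\in W_{m-1}$ and $Dv\in L^2$, there are $v_k$ smooth on $\overline M$ with $v_k\to v$ in $W_{m-1}$ and $Dv_k\to Dv$ in $L^2$.
\end{lemma}
\begin{proof}
The hypotheses pass to $\varphi_iv$. In the chart, $D$ has constant coefficients. So $\int\vartheta_i(y)(\varphi_iv)(x+y/k)\,dy$ approximates $\varphi_iv$ as required.
\end{proof}

\subsection{Tangential operators}
Let $\rho$ be a defining function, negative on $M$, such that $\theta=\pa\rho$ has unit length near $\pa M$. Use $\rho$ as the normal coordinate on a two-sided collar of $\pa M$. There the bundle of forms is $\bigwedge(\theta,\bar\theta)\otimes F$, where $F$ is the exterior algebra of the orthogonal complement of $\theta,\bar\theta$. Identify $F$ with the pull-back of $F|_{\pa M}$, unitarily and preserving bidegree. We also absorb the square root of the volume density, so that the $L^2$ product on the collar is that of a product measure. Each $D\in\{S,T,S^t,T^t\}$, of order $m$, then reads
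\[
D=\sigma_D\,\pa_\rho^m+\sum_{j<m}D_j\,\pa_\rho^j .
\]
Here $D_j$ is a tangential differential operator of order $m-j$, and $\sigma_D$ is made of exterior and interior products with $\theta$ and $\bar\theta$.

Choose a unitary connection on $F|_{\pa M}$ preserving bidegree, and put $\Lambda=(1+\nabla^*\nabla)^{1/2}$. It has scalar principal symbol and commutes with $\sigma_D$, with $\pa_\rho$, and with functions of $\rho$. Given $s\ge0$, fix an integer $k\ge s$ and set
\[
J=\Lambda^s(1+\eta\Lambda)^{-k},\qquad 0<\eta\le1.
\]
We call $J$ the \emph{regularizer of order $s$}. On forms supported in the collar it is symmetric, bounded on each $W_t$ for fixed $\eta$, and bounded from $W_{t+s}$ to $W_t$ uniformly in $\eta$. If $\|Ju\|$ stays bounded as $\eta\to0$, then $\Lambda^su\in L^2$. We also have $\|\Lambda^tu\|\lesssim\|u\|_t$ and $\|u^0\|_{H^{-t}}\lesssim\|\Lambda^{-t}u\|$ for $t\ge0$. Constants implicit in $\lesssim$ never depend on $\eta$ or on the forms.

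\begin{lemma}\label{commute}
For $D$ as above,
\[
JD=(D+B)J,\qquad DJ=J(D+B').
\]
Both $B$ and $B'$ have the form $\sum_{j<m}B_j\pa_\rho^j$, where the $B_j$ and their $\rho$-derivatives are operators on $\pa M$ of order $m-1-j$, uniformly in $\eta$. In particular, for $t=0,1,2$,
\[
\|BU\|_{t+1-m}\lesssim\|U\|_t,\qquad\|BU^0\|_{H^{1-m}}\lesssim\|U\|,
\]
and likewise for $B'$.
\end{lemma}
\begin{proof}
The leading term of $D$ commutes with $J$. The operator $P=\Lambda^sD_j\Lambda^{-s}$ differs from $D_j$ by a pseudodifferential operator of order $m-j-1$. With $Q=\eta(1+\eta\Lambda)^{-1}$ we have
\[
(1+\eta\Lambda)^{-1}P(1+\eta\Lambda)=P+Q[P,\Lambda].
\]
Now $Q$ commutes with $\Lambda$ and has order $-1$ uniformly, while commutation with $\Lambda$ does not raise the order of $P$. Applying the formula $k$ times gives the first identity. The second is the formal adjoint of the first for $D^t$.
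\end{proof}

Fix cutoffs $\chi(\rho)$ and $\chi_1(\rho)$ supported in the collar, with $\chi=1$ near $\pa M$ and $\chi_1=1$ near $\supp\chi$.

\begin{lemma}\label{normal}
Let $D_1,D_2$ be differential operators of orders $m_1,m_2$ with jointly injective symbols, and let $t\ge0$. If $u\in L^2$ and $D_iu\in W_{t-m_i}$, then $u\in H^t_{\rm loc}(M)$. If also $\Lambda^t\chi u\in L^2$, then $u\in W_t$.
\end{lemma}
\begin{proof}
The first claim is interior elliptic regularity. Let $m=\max m_i$. In the collar choose bundle maps $C_i$ so that the coefficient of $\pa_\rho^m$ in $P=\sum C_i\pa_\rho^{m-m_i}D_i$ is the identity. Then $Pu\in W_{t-m}$. The second claim is now partial hypoellipticity at a noncharacteristic boundary \cite[Theorem B.2.9]{H3}, whose proof is the same for matrix coefficients.
\end{proof}

\section{Boundary conditions}

The boundary terms in Green's formula for $D$ are the part of $Du^0$ supported on $\pa M$.

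\begin{definition}
Let $D$ be $S$ or $T$. A form $u$, smooth on $\overline M$, satisfies the Dirichlet condition for $D$ if $Du^0\in L^2(X)$. It satisfies the Neumann condition for $D$ if $D^tu^0\in L^2(X)$.
\end{definition}

The conjugate-linear Hodge star $\bar*$ turns the formal adjoints of $d$, $\pa\oplus\db$ and $\ddb$ into $\pa\oplus\db$, $d$ and $\ddb$, up to sign. It therefore exchanges the Neumann conditions with the Dirichlet conditions, which are listed in Table 2. The first two rows are immediate, and the third is the next lemma.

\begin{table}[ht]
\caption{Dirichlet conditions on forms of pure type}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
Operator & Condition\\ \hline
$d$ & $\pa\rho\w u=\db\rho\w u=0$ on $\pa M$\\ \hline
$\pa\oplus\db$ & $\pa\rho\w a+\db\rho\w b=0$ on $\pa M$\\ \hline
$\ddb$ & $u=\pa(\rho\alpha)+\db(\rho\beta)+\rho^2\gamma$ with $\alpha,\beta,\gamma$ smooth\\ \hline
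\end{tabular}
\end{table}

\begin{lemma}\label{bc}
For $u\in\Omega^{p,q}$ the following are equivalent:
\begin{enumerate}
\item $\ddb u^0\in L^2(X)$;
\item $u=\pa(\rho\alpha)+\db(\rho\beta)+\rho^2\gamma$ with $\alpha,\beta,\gamma$ smooth on $\overline M$;
\item $u$ is a limit of smooth forms compactly supported in $M$, in the graph norm of $\ddb$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (2)$\Rightarrow$(3), approximate $\rho\alpha,\rho\beta$ in $W_1$ and $\rho^2\gamma$ in $W_2$ by compactly supported forms. Clearly (3)$\Rightarrow$(1). Suppose that $\rho^ju_j$ satisfies (1), where $j=0$ or $1$. The most singular term of $\ddb(\rho^ju_j)^0$ is $-\delta^{(1-j)}(\rho)\,\pa\rho\w\db\rho\w u_j$. It must vanish, so $u_j=\pa\rho\w a+\db\rho\w b$ on $\pa M$ for some smooth $a,b$. Then
\[
\rho^ju_j-\tfrac1{j+1}\big(\pa(\rho^{j+1}a)+\db(\rho^{j+1}b)\big)=\rho^{j+1}u_{j+1},
\]
and this form again satisfies (1). Two such steps, starting from $u_0=u$, give (2).
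\end{proof}

We now regard $T$ and $S$ as closed operators in $L^2$. We give $T$ its maximal domain, and let $S$ be the closure of its restriction to forms smooth on $\overline M$. Thus $\Ran S\subset\ker T$, and
\[
u\in\Dom S^*\iff u\in L^2\ \text{ and }\ S^tu^0\in L^2(X).
\]
If $m_S=1$, then $S$ is also maximal by Lemma \ref{friedrichs}. For $S=\ddb$, see Theorem \ref{hodge}(4). By Lemmas \ref{friedrichs} and \ref{bc}, a smooth form satisfies the Neumann condition for $D$ if and only if it lies in the domain of the adjoint of the maximal extension of $D$. The space of \emph{harmonic fields} is
\[
\cH=\ker T\cap\ker S^*.
\]

When $S=\ddb$, the Neumann condition contains tangential derivatives, and $J$ need not preserve $\Dom S^*$. The following lemma corrects the error.

\begin{lemma}\label{lift}
Let $S=\ddb$. There is a bounded operator $L:H^{1/2}(\pa M)\to W_2$, commuting with $J$ and with values supported in $\supp\chi$, that has the following property. If $U\in L^2$, $b\in H^{1/2}(\pa M)$ and $S^tU^0-b\otimes\delta(\rho)\in L^2(X)$, then $U-Lb\in\Dom S^*$.
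\end{lemma}
\begin{proof}
Let $\sigma^+$ be the Moore--Penrose inverse of $\sigma=\sigma_{S^t}$, and put
\[
Lb=-\chi\,\rho\,e^{\rho\Lambda}\sigma^+b\qquad(\rho<0).
\]
The bound follows from the spectral theorem for $\Lambda$. Since $Lb$ vanishes on $\pa M$ and has normal derivative $-\sigma^+b$ there, $S^t(Lb)^0-\sigma\sigma^+b\otimes\delta\in L^2$.

It remains to see that $b$ takes values in the range of $\sigma$. From $R^tS^t=0$ we get
\[
R^t(b\otimes\delta)=\sigma_{R^t}b\otimes\delta'+b_1\otimes\delta\in H^{-1}
\]
for some distribution $b_1$ on $\pa M$. Test this against $\rho\,\chi(\rho/t)\psi$, with $\psi$ a smooth section on $\pa M$. These forms tend to zero in $H^1$ as $t\to0$, so $\sigma_{R^t}b=0$. Lemma \ref{symbol} finishes the proof.
\end{proof}

\section{Hodge theory for the Bott--Chern and Aeppli Laplacians}

\subsection{Subelliptic complexes}
In this subsection, \eqref{cx} is any of the three complexes.

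\begin{definition}
The complex is $\eps$-subelliptic if every $u\in L^2$ with $Tu\in W_{1-m_T}$ and $S^tu^0\in H^{1-m_S}$ belongs to $W_\eps$.

For $s\ge0$, the complex has the regular decomposition $(RD_s)$ if every $u\in W_s$ with $Tu\in W_{s+1-m_T}$ can be written as
\[
u=Sv+u',\qquad v\in W_{s+m_S-1+\eps},\quad u'\in W_{s+\eps}.
\]
\end{definition}

By the closed graph theorem, subellipticity comes with the estimate
\begin{equation}\label{basic}
\|u\|_\eps\lesssim\|Tu\|_{1-m_T}+\|S^tu^0\|_{H^{1-m_S}}+\|u\|.
\end{equation}
For the three complexes this is \eqref{dbar}, \eqref{estBC} and \eqref{estA}. In the same way, each regularity statement below comes with its estimate. By the open mapping theorem, $v$ and $u'$ in $(RD_s)$ can be chosen with norms $\lesssim\|u\|_s+\|Tu\|_{s+1-m_T}$.

\begin{thm}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item the complex is $\eps$-subelliptic;
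\item it satisfies $(RD_0)$;
\item it satisfies $(RD_s)$ for all $s\ge0$.
\end{enumerate}
\end{thm}

The proof takes three propositions. The second and third adapt the method of Kohn and Nirenberg \cite{KN} to operators of different orders. In the proofs, $C$ denotes finite constants that may depend on the given form, but not on $\eta$.

\begin{prop}\label{propA}
If $(RD_0)$ holds, the complex is $\eps$-subelliptic.
\end{prop}
\begin{proof}
Let $u$ be as in the definition of subellipticity. By Lemma \ref{normal}, $u\in H^1_{\rm loc}(M)$. By $(RD_0)$, $u=w+u'$ with $Tw=0$ and $u'\in W_\eps$. Hence $w\in L^2\cap H^\eps_{\rm loc}(M)$.

Let $J$ have order $\eps$ and put $U=J\chi w$. Then $TU=J[T,\chi]w-BU$. The commutator is supported in the interior, so $\|TU\|_{1-m_T}\lesssim\|U\|+C$. Apply $(RD_0)$ again:
\[
U=SV+U',\qquad\|V\|_{m_S-1+\eps}+\|U'\|_\eps\lesssim\|U\|+C.
\]
Replacing $V$ by $\chi_1V$ and $U'$ by $\chi_1U'-[S,\chi_1]V$, we may assume that both are supported in the collar. Since $JSV=(S+B)JV$,
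\[
\|U\|^2=(\chi w,JU')-(J\chi u',SV)+(\chi u,BJV)+(\chi u,SJV).
\]
The first term is at most $C\|U'\|_\eps$ in absolute value, the second at most $C\|U-U'\|$, and the third at most $C\|JV\|_{m_S-1}$. For the fourth, $JV\in W_{m_S-1}$ and $SJV\in L^2$, so Lemma \ref{friedrichs} gives
\[
|(\chi u,SJV)|\lesssim\|S^t(\chi u^0)\|_{H^{1-m_S}}\|JV\|_{m_S-1}\le C\|JV\|_{m_S-1}.
\]
As $\|JV\|_{m_S-1}\lesssim\|V\|_{m_S-1+\eps}$, we obtain $\|U\|^2\le C(\|U\|+1)$. Letting $\eta\to0$ gives $\Lambda^\eps\chi w\in L^2$, and hence $\Lambda^\eps\chi u\in L^2$. Lemma \ref{normal} for the pair $(T,S^t)$ gives $u\in W_\eps$.
\end{proof}

\begin{prop}\label{propB}
Let the complex be $\eps$-subelliptic and let $s\ge0$. If $u\in\Dom S^*$, $Tu\in W_{s+1-m_T}$ and $S^*u\in W_{s+1-m_S}$, then $u\in W_{s+\eps}$.
\end{prop}
\begin{proof}
We have $u\in H^{s+1}_{\rm loc}(M)$. Let $J$ have order $s$ and put $U=J\chi u$. By Lemma \ref{commute}, with a different $B$ in each line,
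\begin{equation}\label{TU}
\begin{aligned}
TU&=J\chi Tu+J[T,\chi]u-BU,\\
S^tU^0&=J\chi(S^*u)^0+J[S^t,\chi]u^0-BU^0.
\end{aligned}
\end{equation}
Thus \eqref{basic} gives $\|\Lambda^\eps U\|\lesssim\|U\|+C$. For any $\tau>0$ we have $\|U\|\le\tau\|\Lambda^\eps U\|+C_\tau\|\Lambda^{-s}U\|$, and $\|\Lambda^{-s}U\|\le\|\chi u\|$. So $\|\Lambda^\eps U\|\le C$, that is, $\Lambda^{s+\eps}\chi u\in L^2$. Now apply Lemma \ref{normal}.
\end{proof}

For a subelliptic complex, $\Dom T\cap\Dom S^*$ embeds compactly in $L^2$. Hence \cite[\S1.1]{H1} the space $\cH$ is finite-dimensional, $S$ and $T$ have closed range, and
\begin{equation}\label{L2}
L^2=\cH\oplus\Ran S\oplus\Ran T^*.
\end{equation}
The operators $SS^*$ on $\Ran S$ and $T^*T$ on $\Ran T^*$ have compact inverses. The next proposition gives the regularity of these inverses. It assumes no estimate at $E^-$ or at $E^+$.

\begin{prop}\label{propC}
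Let the complex be $\eps$-subelliptic, and let $(D,D')$ be $(T,S^*)$ or $(S^*,T)$. Let $m$ be the order of $D$, and put $\mu=m-1+\eps$. Suppose that $u\in\ker D'\cap\Dom D^*D$ and $f=D^*Du\in W_r$, where $r\ge0$. Then $u\in W_{r+2\mu}$. If $D=S^*$, then also $Du\in W_{r+\mu}$.
\end{prop}
\begin{proof}
Proposition \ref{propB} with $s=m-1$ gives $u\in W_\mu$. Lemma \ref{normal} for the pair $(D^tD,D')$ gives $u\in H^{r+2m}_{\rm loc}(M)$. Let $J$ have order $s=r+\mu$. Then $u\in H^{s+m}_{\rm loc}(M)$, which bounds all the terms below that are supported in the interior. Put
\[
U=J\chi u,\qquad Y=J\chi Du.
\]

\emph{Step 1: boundary conditions.} We claim that there are $Z,Z'$, supported in $\supp\chi$, with
\[
U-Z\in\Dom D,\qquad J(U-Z')\in\Dom D,\qquad\|Z\|_m+\|Z'\|_m\lesssim\|U\|_{m-1}.
\]
If $D=T$ or $m=1$, then \eqref{TU} and Lemma \ref{commute} show that $Z=Z'=0$ will do. Let $D=(\ddb)^*$. Since $U\in W_1$, we have $\pa_\rho U^0=(\pa_\rho U)^0-U|_{\pa M}\otimes\delta$. So by \eqref{TU}, $S^tU^0$ equals $b\otimes\delta$ modulo $L^2$, where $b=B_1(U|_{\pa M})$. By Lemma \ref{lift} and the trace theorem we may take $Z=Lb$. Next, $U_1=U-Z$ satisfies
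\[
S^tJU_1^0=J(S^t+B')U_1^0\equiv Jb'\otimes\delta\pmod{L^2},\qquad b'=-B_1'(U_1|_{\pa M}).
\]
Hence $JU_1-LJb'=J(U_1-Lb')$ lies in $\Dom D$, and we take $Z'=Z+Lb'$.

\emph{Step 2: the estimate for $U$.} We have
\begin{equation}\label{step2}
\|U\|_\mu\lesssim\|Y\|+\|U\|_{m-1}+C.
\end{equation}
For $m=1$ this follows from \eqref{basic} and \eqref{TU}. For $m=2$ the operator $D'$ has order one, and $U-Z\in\Dom S^*$. Proposition \ref{propB} with $s=1$ gives
\[
\|U-Z\|_{1+\eps}\lesssim\|D(U-Z)\|+\|D'(U-Z)\|_1+\|U-Z\|,
\]
and \eqref{step2} follows from \eqref{TU} and Step 1.

\emph{Step 3: the estimate for $Y$.} Insert $\psi=J(U-Z')$ in $(Du,D\psi)=(f,\psi)$. This gives
\[
\big(J\chi_1Du,\ (D+B')(U-Z')\big)=(J\chi_1f,\ U-Z'),
\]
where $D$ acts on $U-Z'$ as a differential operator in $M$. On the left, the first factor differs from $Y$ by a form of norm at most $C$. The second differs from $Y$ by a form of norm $\lesssim\|U\|_{m-1}+C$. The right side is bounded by $\|\Lambda^r\chi_1f\|\,\|\Lambda^\mu(U-Z')\|\le C\|U\|_\mu$. Therefore
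\begin{equation}\label{step3}
\|Y\|^2\lesssim\|U\|_{m-1}^2+C\|U\|_\mu+C.
\end{equation}

By interpolation, $\|U\|_{m-1}\le\tau\|U\|_\mu+C_\tau\|U\|_{-s}$, and $\|U\|_{-s}\le C$. So \eqref{step2} and \eqref{step3} bound $\|U\|_\mu$ and $\|Y\|$ independently of $\eta$. Thus $\Lambda^{r+2\mu}\chi u$ and $\Lambda^{r+\mu}\chi Du$ are in $L^2$. Since $\mu\le m$, Lemma \ref{normal} for $(D^tD,D')$ gives $u\in W_{r+2\mu}$. If $D=S^*$, then $v=Du$ satisfies $Sv=f$ and $R^tv=0$. The same lemma for $(S,R^t)$ gives $v\in W_{r+\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Only (1)$\Rightarrow$(3) remains. Let $u$ be as in $(RD_s)$, and let $u'$ be its orthogonal projection onto $\ker S^*$. Then $Tu'=Tu$, so $u'\in W_{s+\eps}$ by Proposition \ref{propB}. The form $u-u'\in W_s$ equals $SS^*w$ for some $w\in\Ran S$. By Proposition \ref{propC}, $v=S^*w\in W_{s+m_S-1+\eps}$.
\end{proof}

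\subsection{Comparison with the $\db$-Neumann problem}

\begin{thm}\label{main}
Suppose that \eqref{dbar} holds with order $\eps$ in degrees $p$ and $q$. Then the Bott--Chern and Aeppli complexes are $\eps$-subelliptic in bidegree $(p,q)$.

Conversely, \eqref{dbar} holds with order $\eps$ in degrees $p$ and $q$ if either
\begin{itemize}
\item $1\le p,q\le n$ and the Bott--Chern complex is $\eps$-subelliptic in bidegree $(p,q)$, or
\item $0\le p,q\le n-1$ and the Aeppli complex is $\eps$-subelliptic in bidegree $(p,q)$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{equiv} it is enough to compare regular decompositions. Let $\cG=\db W_\eps+W_\eps$. This space is stable under multiplication by smooth functions, so membership in it is a local property. In a holomorphic chart, an $(r,q)$-form $\sum dz_I\w\alpha_I$ lies in $\cG$ exactly when the $(0,q)$-forms $\alpha_I$ do. Hence $(RD_0)$ for the Dolbeault complex in bidegree $(r,q)$ does not depend on $r\in\{0,\dots,n\}$, and it is equivalent to \eqref{dbar} in degree $q$.

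Assume \eqref{dbar} in degrees $p$ and $q$. We then have all the $(RD_s)$ for $\db$ on $(r,q)$-forms and, by conjugation, for $\pa$ on $(p,r)$-forms.

\emph{The Bott--Chern complex.} Let $u,du\in L^2$. By \eqref{h1},
\[
u-\pa h'u-\db h''u\in W_1.
\]
The $(p-1,q)$-form $h'u$ lies in $W_1$, and by \eqref{h2} so does $\db h'u$. Likewise $h''u$ and $\pa h''u$ lie in $W_1$. By $(RD_1)$,
\[
h'u=\db\gamma_1+\beta_1,\qquad h''u=\pa\gamma_2+\beta_2,\qquad\gamma_i,\beta_i\in W_{1+\eps}.
\]
So $u-\ddb(\gamma_1-\gamma_2)\in W_\eps$, which is $(RD_0)$.

\emph{The Aeppli complex.} Let $u\in L^2$ and $\ddb u\in W_{-1}$. The $(p,q)$-form $h'\pa u$ lies in $L^2$, and by \eqref{h2}
\[
\db h'\pa u=h'\ddb u-K^{-1,1}\pa u\in L^2.
\]
Hence $h'\pa u\in\db W_\eps+W_\eps$. Likewise $h''\db u\in\pa W_\eps+W_\eps$. Now \eqref{h1} gives $u\in\pa W_\eps+\db W_\eps+W_\eps$, which is $(RD_0)$.

\emph{The converse.} Conjugation exchanges $p$ and $q$, so it suffices to treat degree $q$. Let $\alpha$ be a $(0,q)$-form with $\alpha,\db\alpha\in L^2$. We must show that $\alpha\in\cG$. Since $h'\alpha=0$, formula \eqref{h1} gives
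\[
\alpha\equiv h'\pa\alpha=\sum_{i,j}\varphi_i\,\frac{\pa}{\pa z_j}G_{ij}\alpha\pmod{\cG}.
\]
Fix $i$ and $j$. Let $\zeta$ be $G_{ij}\alpha$ times a cutoff in $C_c^\infty(O_i')$ equal to one near $\supp\varphi_i$. As $G_{ij}$ commutes with $\db$, both $\zeta$ and $\db\zeta$ lie in $W_1$. It is enough to show that $\pa\zeta/\pa z_j\in\cG$.

In the Bott--Chern case, choose a multi-index $I$ of length $p-1$ not containing $j$. The $(p,q)$-form $u=\pa(dz_I\w\zeta)$ satisfies $u,du\in L^2$. By $(RD_0)$ it lies in $\ddb W_{1+\eps}+W_\eps\subset\cG$.

In the Aeppli case, choose $I$ of length $p$ not containing $j$. The $(p,q)$-form $dz_I\w\zeta$ lies in $W_1$, and its $\ddb$ lies in $L^2$. By $(RD_1)$ it lies in $\pa W_{1+\eps}+\db W_{1+\eps}+W_{1+\eps}$.

In both cases $\pa(dz_I\w\zeta)\in\cG$. The coefficient of $dz_j\w dz_I$ in this form is $\pa\zeta/\pa z_j$, and the proof is complete.
\end{proof}

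The criteria recalled in the Introduction now give the following.

\begin{cor}\label{levi}
Let $0<p,q<n$, and consider either the Bott--Chern or the Aeppli complex in bidegree $(p,q)$.
\begin{itemize}
\item It is $\frac12$-subelliptic if and only if $\pa M$ satisfies $Z(p)$ and $Z(q)$. In particular, it is so when $\pa M$ is strongly pseudoconvex.
\item If $M\subset\mathbb C^n$ is pseudoconvex, it is subelliptic of some order if and only if $\pa M$ has finite $p$-type and finite $q$-type.
\end{itemize}
\end{cor}

\subsection{Hodge decompositions}
We realize the Laplacians as the self-adjoint operators
\[
\Box_{BC}=SS^*+(T^*T)^2,\qquad\Box_A=(SS^*)^2+T^*T,
\]
each formed from its own complex. The \emph{Neumann operator} is zero on $\cH$ and inverts the Laplacian on $\cH^\perp$. Let $\Omega(E^\pm)$ denote the sections smooth on $\overline M$, and $\Omega_N(E^+)$ those satisfying the Neumann condition for $T$.

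\begin{thm}[Hodge decompositions for $\Box_{BC}$ and $\Box_A$]\label{hodge}
Suppose that \eqref{dbar} holds in degrees $p$ and $q$. For each of the Bott--Chern and Aeppli complexes in bidegree $(p,q)$:
\begin{enumerate}
\item $\cH$ is a finite-dimensional subspace of $\Omega^{p,q}$;
\item the Laplacian has compact resolvent, and the Neumann operator maps $\Omega^{p,q}$ into itself;
\item \eqref{L2} holds, and there is an orthogonal decomposition
\[
\Omega^{p,q}=\cH\oplus S\,\Omega(E^-)\oplus T^t\,\Omega_N(E^+);
\]
\item $S$ coincides with its maximal extension $S_{\max}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{main} the complex is subelliptic. This gives \eqref{L2} and the compactness of the resolvent, and Proposition \ref{propB} gives (1).

Let $u\in\Omega^{p,q}$. Its projection $u'$ onto $\ker S^*$ satisfies $Tu'=Tu$, so it is smooth by Proposition \ref{propB}. Hence all three components of $u$ in \eqref{L2} are smooth. By Proposition \ref{propC}, the inverses of $SS^*$ on $\Ran S$ and of $T^*T$ on $\Ran T^*$ preserve smoothness. This proves (2). It also exhibits the last two components of $u$ as $S(S^*w_1)$ and $T^*(Tw_2)$ with $w_1,w_2$ smooth. Since $\Omega_N(E^+)=\Omega(E^+)\cap\Dom T^*$, we get (3).

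For (4), recall from Section 3 that the smooth elements of $\Dom S^*$ lie in $\Dom S_{\max}^*$. So $\Ran S_{\max}$ is orthogonal to $\cH$. It is contained in $\ker T$, and therefore equals $\Ran S$. Thus $\ker S^*=\ker S_{\max}^*$. The eigenforms of $SS^*$ in $\Ran S$ are smooth by repeated use of Proposition \ref{propC}. Together with $\ker S^*$ they span a core for $S^*$, and this core lies in the domain of the closed operator $S_{\max}^*\subset S^*$. So the two adjoints are equal.
\end{proof}

\section{Bott--Chern and Aeppli cohomology}

Let $H^{p,q}_{BC}(\overline M)$ and $H^{p,q}_A(\overline M)$ be the groups computed with forms smooth on $\overline M$. Define the relative groups $H^{p,q}_{BC}(M,\pa M)$ and $H^{p,q}_A(M,\pa M)$ in the same way, with each operator restricted to the forms that satisfy its Dirichlet condition. These restrictions form a complex, because on such forms the operator commutes with extension by zero.

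\begin{thm}\label{cohom}
Suppose that \eqref{dbar} holds in degrees $p$ and $q$. Then
\[
H^{p,q}_{BC}(\overline M)\cong\cH^{p,q}_{BC},\qquad H^{p,q}_A(\overline M)\cong\cH^{p,q}_A.
\]
These groups are finite-dimensional and agree with the unreduced $L^2$ groups of the maximal extensions. Moreover, $(u,v)\mapsto\int_Mu\w v$ induces perfect pairings
\begin{align*}
H^{p,q}_{BC}(\overline M)\times H_A^{n-p,n-q}(M,\pa M)&\to\mathbb C,\\
H^{p,q}_{A}(\overline M)\times H_{BC}^{n-p,n-q}(M,\pa M)&\to\mathbb C.
\end{align*}
\end{thm}
\begin{proof}
By Theorem \ref{hodge}, $\ker T=\cH\oplus\Ran S_{\max}$ and $\ker T\cap\Omega^{p,q}=\cH\oplus S\,\Omega(E^-)$. This proves the statements about the absolute groups.

Similarly, $\ker S^*\cap\Omega^{p,q}=\cH\oplus T^t\Omega_N(E^+)$. The star $\bar*$ maps this space onto the relative cocycles of the other complex in bidegree $(n-p,n-q)$. It maps $T^t\Omega_N(E^+)$ onto the relative coboundaries. Since $\int_Mu\w\bar*w=(u,w)$, the pairing descends to cohomology and becomes the inner product of $\cH$.
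\end{proof}

\section{The $\ddb$-equation}

\subsection{The canonical solution}

\begin{thm}\label{canonical}
Let $p,q\ge1$, and suppose that \eqref{dbar} holds with order $\eps$ in degrees $p$ and $q$. Let $f\in W_s$ be a $(p,q)$-form, where $s\ge0$. The equation $\ddb v=f$ has a solution in $L^2$ if and only if
\[
df=0\qquad\text{and}\qquad f\perp\cH^{p,q}_{BC}.
\]
In that case, the solution of least $L^2$ norm satisfies $\|v\|_{s+1+\eps}\lesssim\|f\|_s$. In particular, the orthogonal projection onto the $\ddb$-closed $(p-1,q-1)$-forms preserves smoothness on $\overline M$.
\end{thm}
\begin{proof}
The criterion follows from \eqref{L2} and Theorem \ref{hodge}(4). The least solution is $S^*w$, where $w\in\Ran S$ and $SS^*w=f$. Proposition \ref{propC} gives the estimate. The projection of a smooth form $g$ is $g$ minus the least solution for $f=\ddb g$.
\end{proof}

On a strongly pseudoconvex manifold the canonical solution thus gains $3/2$ derivatives.

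\subsection{Weakly pseudoconvex domains}
The $L^2$ existence theory needs no subelliptic estimate. We use two known facts, each for integers $t\ge0$.
\begin{itemize}
\item A closed form in $W_t$ whose de Rham class on $M$ vanishes is $d\beta$ with $\beta\in W_{t+1}$. Every class has a representative smooth on $\overline M$. See \cite{Sz}.
\item On a smooth bounded pseudoconvex domain in $\mathbb C^n$, a $\db$-closed $(a,b)$-form in $W_t$ with $b\ge1$ is $\db\gamma$ with $\gamma\in W_t$. This is due to Kohn \cite{K2}.
\end{itemize}

\begin{thm}\label{weak}
Let $M\subset\mathbb C^n$ be a smooth bounded pseudoconvex domain, and let $1\le p,q\le n$.
\begin{enumerate}
\item For each integer $s\ge0$, every $d$-exact $(p,q)$-form in $W_s$ is $\ddb v$ for some $v\in W_{s+1}$.
\item The operator $\Box_{BC}$ has closed range in $L^2$, so its Neumann operator is bounded, and $\cH^{p,q}_{BC}\cong H^{p+q}(M;\mathbb C)$.
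\end{enumerate}
\end{thm}
\begin{proof}
The classical elimination of unwanted types (compare \cite{Bi,AC}) loses a derivative at each step. We compensate by starting from a primitive whose outer components are more regular.

Let $f\in W_s$ be exact, of degree $p+q$ or $p+q+1$, with components only in bidegrees $(a,b)$ with $a\ge p$ and $b\ge q$. Iterating Lemma \ref{homotopy} gives
\[
f=d\sum_{j<n}hK^jf+K^nf.
\]
The form $K^nf\in W_{s+n}$ is exact, so it has a primitive in $W_{s+n+1}$. The form $hK^jf$ lies in $W_{s+j+1}$, and its components have $a\ge p-j-1$ and $b\ge q-j-1$. Hence $f=d\beta$, where $\beta\in W_s$ and
\begin{equation}\label{stair}
\beta^{a,b}\in W_{s+i}\quad\text{whenever $a=p-i$ or $b=q-i$, with $i\ge1$.}
\end{equation}

Consider the nonzero component with the least $a$, and suppose that $a=p-i$ with $i\ge1$. It is $\db$-closed, and $b\ge q\ge1$. So it equals $\db\gamma$ with $\gamma\in W_{s+i}$. Replacing $\beta$ by $\beta-d\gamma$ removes this component and changes the next one by $\pa\gamma\in W_{s+i-1}$. Thus \eqref{stair} is preserved. The conjugate step applies to the component with the least $b$.

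If $f$ has degree $p+q$, perform these steps for all $i\ge2$. We are left with $\beta=\beta^{p-1,q}+\beta^{p,q-1}\in W_{s+1}$. The two components are $\db\gamma_1$ and $\pa\gamma_2$ with $\gamma_i\in W_{s+1}$, and $f=\ddb(\gamma_1-\gamma_2)$. This proves (1). With Lemma \ref{friedrichs}, it also shows that $\Ran S$ consists of all the exact $(p,q)$-forms in $L^2$.

If $f$ has degree $p+q+1$, perform the steps for all $i\ge1$. We are left with a $(p,q)$-form $\beta\in W_s$. So $\Ran T$ consists of all the exact $L^2$ sections of $E^+$. Exactness is preserved under $L^2$ limits, so both ranges are closed, and $\Box_{BC}$ has closed range.

Finally, $\cH^{p,q}_{BC}\cong\ker T/\Ran S$ injects into $H^{p+q}(M;\mathbb C)$. Given a smooth closed form of degree $p+q$, regard it as an element of $W_n$ and remove its components with $a<p$ or $b<q$ by the same steps. The result is a cohomologous $(p,q)$-form in $L^2$. So the map is onto.
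\end{proof}

\section{Discussion}

Theorem \ref{main} involves only the degrees $p$ and $q$, whereas the elimination in Section 6.2 passes through every degree from $\min(p,q)$ to $p+q-1$. The difference matters for indefinite boundaries. If the Levi form is nondegenerate with $j$ negative eigenvalues, then $Z(q)$ holds exactly for $q\ne j$. Theorems \ref{hodge} and \ref{cohom} then apply whenever $p\ne j$ and $q\ne j$. This includes $0<p<j<q$, where the elimination would have to cross the degree in which the $\db$-estimate fails.

Theorem \ref{weak} asserts nothing about the smoothness of the harmonic fields or of the canonical solution. We do not know whether global regularity of the $\db$-Neumann operator, in the absence of a subelliptic estimate, implies global regularity for $\Box_{BC}$ and $\Box_A$.

\end{document}
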